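\documentclass{amsart}
\usepackage[left=3.3cm,right=3.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{note}[equation]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp obstructions for separating morphisms of lowest degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separating morphism of a real curve $C$ with $l$ real components has degree at least $l$. Suppose that $C$ lies on an arbitrary real projective surface and has $l_0$ ovals. We bound the degree from below in terms of $l$, $l_0$ and $C^2$. In particular, degree $l$ forces the sharp inequality $l_0C^2\le (l+l_0)^2$. In the plane we prove a converse: apart from the cubic with two components, a curve of degree $d$ and genus $g$ with $l$ real components and a separating morphism of degree $l$ exists if and only if $d^2/4\le l\le g+1$ and $l\equiv g+1 \pmod 2$. We also find the exact threshold on the quadric ellipsoid.
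\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper a \textit{real} curve or surface is a complex projective one together with an anti-holomorphic involution. It is non-singular and irreducible unless the context indicates otherwise. The fixed locus of the involution on $X$ is written $\R X$.

Let $C$ be a real curve of genus $g$, and let $l$ be the number of components of $\R C$. One has $l\le g+1$, and $C$ is \textit{maximal} when equality holds. The curve is \textit{separating} when $C\setminus\R C$ is disconnected. In that case $l\equiv g+1\pmod 2$, and each half of $C\setminus \R C$ gives its boundary $\R C$ an orientation, called a \textit{complex orientation}.

\begin{defn}
A non-constant real morphism $f:C\to\CP^1$ is \textit{separating} when $f^{-1}(\RP^1)=\R C$.
\end{defn}

By a theorem of Ahlfors \cite{Ahl}, the curves which carry such a morphism are exactly the separating ones. A separating morphism restricts to a covering of $\RP^1$ on every component of $\R C$, so its degree is at least $l$. We study when this value is reached for a curve on a surface.

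\subsection{Organisation of the paper}
The two main results are Theorem \ref{thm:plane}, on plane curves, and Theorem \ref{thm:main}, on arbitrary surfaces. They are stated in Sections \ref{sec:plane} and \ref{sec:statement}. In between, we review earlier work and give a consequence for totally real pencils. The obstructions are proved in Section \ref{sec:obstruction}. Section \ref{sec:glue} develops a gluing method, with which Section \ref{sec:construction} completes the proof of Theorem \ref{thm:plane}. Section \ref{sec:examples} treats the sharpness of Theorem \ref{thm:main} and the quadric ellipsoid.

\subsection{Real plane curves}\label{sec:plane}
Manzaroli \cite[Proposition 1.2]{Man24} excludes separating morphisms of degree $l$ on plane curves of degree $d$ for $l$ in a window of length less than $3d$. The window ends at $l=s^2+s-3$ when $d=2s+1$, and at $l=s^2-s-2$ when $d=2s$. The next theorem settles every pair $(d,l)$.

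\begin{thm}\label{thm:plane}
Let $d,l$ be positive integers and $g=\frac{(d-1)(d-2)}2$. There exists a non-singular real plane curve of degree $d$, with $l$ real components and with a separating morphism of degree $l$, if and only if either $(d,l)=(3,2)$ or
$$\frac{d^2}{4}\le l\le g+1\qquad\text{and}\qquad l\equiv g+1 \pmod 2 .$$
\end{thm}

\subsection{Known results on separating morphisms}
A maximal curve always has a separating morphism of degree $l$, by the Riemann--Roch theorem. Gabard \cite{Gab} proved that every separating curve has one of degree at most $\frac{g+l+1}2$. For abstract curves with $l\ge2$, Coppens \cite{Cop} showed that the least degree takes every value from $l$ to Gabard's bound. Thus the obstructions considered here come from the embedding.

Kummer and Shaw \cite{KS} introduced the separating semigroup, which records the covering degrees on the components of $\R C$. In their language, we ask whether it contains $(1,\dots,1)$. For computations in low genus and for general properties, see \cite{Ore19,Ore24,Mag,MO}. Plane curves with $l=g-1$ are studied in \cite{Man26}.

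Orevkov \cite[Theorem 3.2]{Ore21} obtained an obstruction for embedded curves from Abel's theorem and Poincar\'e residues. The results of \cite{Man24} rest on it. As far as we know, they are the only earlier obstructions of this kind, in arbitrary degree, which require no knowledge of the complex orientations. Our obstruction has a different source. We use Orevkov's residue relation in the opposite direction, to construct morphisms.

\subsection{Totally real pencils of low degree}
A real pencil of plane curves is \textit{totally real} for $C$ if its moving part on $C$ defines a separating morphism. Base points on $C$ are allowed. Below the threshold $d^2/4$ we have the following quantitative statement.

\begin{prop}\label{prop:pencil}
Let $C$ be a real plane curve of degree $d$ with $l$ real components. Every separating morphism $f$ of $C$ with $\deg f<d^2/4$ is cut out by a totally real pencil of curves of some degree $k$, where
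$$\frac{2l-1}{d}\le k<\frac d2\qquad\text{and}\qquad \deg f\ge k(d-k).$$
\end{prop}

So when $l$ is small compared with $d^2$, every separating morphism has degree at least about $2l$. The value $k(d-k)$ is attained with $l=kd/2$ whenever $2k$ divides $d$; see Example \ref{exa:nests}. We do not determine the least possible degree for every pair $(d,l)$ with $4l<d^2$.

\subsection{Statement of the result on surfaces}\label{sec:statement}
Our tool is Bogomolov's instability theorem. The \textit{positive cone} of a surface consists of the classes $\xi$ with $\xi^2>0$ and $\xi.H>0$, for $H$ ample. By the Hodge index theorem it does not depend on $H$, and any two of its classes have positive product.

\begin{thm}[{Bogomolov; see \cite[Theorem 4.2]{Laz}}]\label{thm:bog}
Let $E$ be a vector bundle of rank two on a non-singular complex projective surface, with $c_1(E)^2>4c_2(E)$. Then $E$ has a saturated invertible subsheaf $M$ such that $2c_1(M)-c_1(E)$ lies in the positive cone.
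\end{thm}

For a real curve $C$ on a real surface $X$, we call \textit{oval} any component of $\R C$ whose class in $H_1(\R X;\mathbb Z/2)$ is zero.

\begin{thm}\label{thm:main}
Let $X$ be any real surface and let $C\subset X$ be a real curve with $C^2>0$. Suppose that $\R C$ has $l$ components, of which $l_0$ are ovals. Then every separating morphism $f:C\to\CP^1$ satisfies
\begin{equation}\label{eq:bound}
\deg f\ \ge\ \mu-\frac{\mu^2}{C^2},\qquad\text{where }\ \mu=\min\Big(l+l_0,\ \frac{C^2}2\Big).
\end{equation}
If $\deg f=l$, then
\begin{equation}\label{eq:lowest}
l_0\,C^2\le (l+l_0)^2 .
\end{equation}
In particular, if all components are ovals and $4l<C^2$, there is no separating morphism of degree $l$.
\end{thm}

Both inequalities are sharp. Equality in \eqref{eq:lowest} occurs for every pair $(l,l_0)$ such that $l/l_0$ is $1$ or an even integer; see Examples \ref{exa:nests} and \ref{exa:weighted}.

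\begin{rem}\label{rem:compare}
Theorems 1.13 and 1.15 of \cite{Man24} assume that $\chi(\cO_X)\ge1$ and that $-K_X$ is nef, and they bound $l$ on both sides. In the first of them $C+K_X\sim 2D_0$, and the upper bound amounts to $4l<C^2-K_X^2$. For curves consisting of ovals, Theorem \ref{thm:main} removes the hypotheses on $X$, the lower bound on $l$ and the term $K_X^2$. It also contains both applications made in \cite{Man24}, to the plane and to the ellipsoid.

The general statements of \cite{Man24} do not mention ovals, so they are not formal consequences of ours. However, \cite[Theorem 1.13]{Man24} does need an additional hypothesis; see Example \ref{exa:hyperboloid}.
\end{rem}

\section{Theorems \ref{thm:plane} and \ref{thm:main} and applications}

\subsection{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:pencil}}\label{sec:obstruction}
Over $\mathbb C$, the next lemma belongs to the extension theory of Serrano \cite{Ser} and Reider \cite{Rei}, and the vector bundle argument is that of Reider and Lazarsfeld \cite{Rei,Laz}. We give the proof because we need the extension to be real.

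\begin{lem}\label{lem:extend}
Let $C$ be a real curve on a real surface $X$, and let $f:C\to\CP^1$ be a real morphism of degree $n\ge1$ with $4n<C^2$. Then $f$ is the restriction of a real rational function on $X$ whose polar divisor $D$ satisfies
$$2D.C<C^2,\qquad n\ge D.C-D^2 .$$
If $f$ is separating, then moreover $D.C\ge l+l_0$.
\end{lem}

\begin{proof}
Write $f=u_1/u_0$, where $u_0,u_1$ are real sections generating $f^*\cO(1)$. Let $E$ be the kernel of the surjection $\cO_X^2\to f^*\cO(1)$ which they define. It is a vector bundle of rank two with $c_1(E)=-C$ and $c_2(E)=n$. Theorem \ref{thm:bog} gives a saturated subsheaf $\cO(-N)\subset E$ with $C-2N$ in the positive cone.

This subsheaf is unique. Indeed, a second one $\cO(-N')$ would give a non-zero map $\cO(-N-N')\to\det E$. Then $N+N'-C$ would be effective, although it is negative on ample classes. Hence the subsheaf is invariant under conjugation.

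The inclusion $\cO(-N)\subset\cO_X^2$ is given by sections $s_0,s_1$ of $\cO(N)$ with $s_0u_0+s_1u_1=0$ on $C$. The class $2(C-N)=C+(C-2N)$ is positive on ample classes, so no non-zero section of $\cO(N)$ vanishes on $C$. Therefore $-s_0/s_1$ restricts to $f$. This function depends only on the subsheaf, so it is real. Let $D$ and $D'$ be its divisors of poles and zeros. The class $N-D$ is represented by an effective divisor not containing $C$. Since $C$ and $C-2N$ lie in the positive cone, we get $2D.C\le 2N.C<C^2$.

We have $D|_C=f^*(\infty)+\mathcal B$ and $D'|_C=f^*(0)+\mathcal B$, where the effective divisor $\mathcal B$ is the scheme $D\cap D'\cap C$. The divisors $D$ and $D'$ have no common component. Hence $D.C-n=\deg\mathcal B\le D.D'=D^2$.

If $f$ is separating, then $f^*(\infty)$ meets every component of $\R C$, and so does $D|_C$. On an oval, the real divisor $D$ cuts an even number of points, counted with multiplicity. Thus $D.C\ge l+l_0$.
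\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $h(t)=t-t^2/C^2$ increases on $[0,C^2/2]$ up to the value $C^2/4$. So \eqref{eq:bound} is clear when $4\deg f\ge C^2$. Otherwise take $D$ as in Lemma \ref{lem:extend}. Then $l+l_0\le D.C<C^2/2$, and $D^2\le (D.C)^2/C^2$ by the Hodge index theorem. Hence
$$\deg f\ge D.C-D^2\ge h(D.C)\ge h(l+l_0)=h(\mu).$$
Now let $\deg f=l$. If $\mu=l+l_0$, then \eqref{eq:bound} is equivalent to \eqref{eq:lowest}. If $\mu=C^2/2$, it gives $C^2\le 4l$, whence $l_0C^2\le 4ll_0\le(l+l_0)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pencil}]
A plane curve has $l_0\ge l-1$. Apply Lemma \ref{lem:extend} and put $k=\deg D$.
\end{proof}

\subsection{Gluing separating morphisms}\label{sec:glue}
In this section $X$ is the plane or the quadric ellipsoid. Consider a nodal union of separating curves on $X$, all of whose nodes are real, and give each curve a complex orientation. An \textit{oriented smoothing} is a small non-singular real perturbation which, at each node, joins the incoming half of each branch to the outgoing half of the other. By a classical result of Fiedler, Marin and Rokhlin (see \cite{Fie} and \cite[\S3.7]{Rok}), an oriented smoothing is separating, and the orientation which it inherits is a complex orientation.

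\begin{note}\label{not:forms}
Let $C=\{F=0\}$ be a non-singular or nodal real curve on $X$. Let $V_C$ be the space of real sections of $K_X+C$. Near the finitely many points under consideration, we trivialise $\cO(1)$ by a real linear form and $K_X$ by a real rational $2$-form $\Theta$. We then treat sections as functions.

For $W\in V_C$, let $\omega_W$ be the Poincar\'e residue of $W\Theta/F$. It is characterised by
$$\omega_W(\xi_F)=W,\qquad\text{where }\ \Theta(\,\cdot\,,\xi_F)=dF .$$
The map $W\mapsto\omega_W$ is injective. For non-singular $C$ its image consists of all real holomorphic $1$-forms. At a node, $\omega_W$ has at most simple poles on the two branches, with opposite residues.
\end{note}

\begin{defn}
Let $\R C$ be oriented and let $S\subset\R C$ be a non-empty finite set of non-singular points. We write $\omega_W\ge0$ on $S$ if $\omega_W$ is non-negative on the positive tangent vectors at the points of $S$. The set $S$ is \textit{spanning} if this happens only for $W=0$.
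\end{defn}

By compactness of the unit sphere of $V_C$, a spanning set remains spanning under a small perturbation of $(F,S)$ which keeps the orientations near $S$. Separating curves will always carry a complex orientation. The next lemma is standard; compare \cite{KS,Ore19,Ore24}.

\begin{lem}\label{lem:abel}
Let $C$ be a non-singular separating curve and let $S\subset\R C$ be finite and non-empty.
\begin{enumerate}
\item If there are positive tangent vectors $v_p$, $p\in S$, with $\sum_p\omega_W(v_p)=0$ for all $W$, then $S$ is the polar divisor of a separating morphism.
\item If $S$ is spanning, such vectors exist. In particular $S$ meets every component of $\R C$.
\item If $C$ is maximal and $S$ meets every component of $\R C$, then $S$ is spanning.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose real local coordinates $t_p$ centred at $p$ with $v_p=\partial/\partial t_p$. The hypothesis is the residue condition for the existence of a meromorphic function $f$ with principal parts $-1/t_p$ and no other poles. Averaging with its conjugate, we make $f$ real. On the half of $C$ which induces the orientation, $\operatorname{Im}f$ is harmonic and non-constant, with non-negative lower limit at every boundary point. So it is positive there, and $f$ is separating.

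(2) Fix positive tangent vectors $u_p$. The functionals $W\mapsto\omega_W(u_p)$ generate $V_C^*$ as a convex cone. Write minus their sum as a non-negative combination of them.

(3) Take $p_0,\dots,p_g\in S$ on distinct components. By Riemann--Roch there is a non-constant real function $f$ with polar divisor $P\le\sum p_i$. Each real fibre has odd degree on each of the $\deg P$ components which meet $P$. Hence $f$ is separating, and so $P=\sum p_i$. The residue theorem for $f\omega_W$ gives a relation $\sum\omega_W(v_i)=0$ with all $v_i$ positive. If $\omega_W\ge0$ on $S$, then $\omega_W$ vanishes at every $p_i$. It has an even number of zeros on each component, hence at least $2g+2$ in all. So $W=0$.
\end{proof}

\begin{prop}\label{prop:glue}
Let $A,B\subset X$ be separating curves which meet transversally in a set $Z$ of real points. Let $P_A\subset\R A\setminus Z$ and $P_B\subset\R B\setminus Z$ be finite sets such that $Z\cup P_A$ is spanning on $A$ and $Z\cup P_B$ is spanning on $B$. Then some oriented smoothing of $A\cup B$ has a separating morphism of degree $|Z|+|P_A|+|P_B|$.
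\end{prop}

\begin{proof}
Let $\alpha,\beta$ be equations of $A,B$, and put $P=P_A\cup P_B$ and $V=V_{A\cup B}$. On $X$ we have $H^1(\cO(j))=0$ for all $j$, and $H^2(\cO)=0$. The Koszul resolution of the ideal of $Z$ therefore gives two facts.
\begin{itemize}
\item[(a)] Every $W\in V$ vanishing on $Z$ equals $\beta W'+\alpha W''$, with $W'\in V_A$ and $W''\in V_B$.
\item[(b)] Some space $U$ of real sections of $\cO(A+B)$ restricts isomorphically onto $\R^Z$.
\end{itemize}
Near $z\in Z$ we use $(\alpha,\beta)$ as coordinates and write $\Theta=J\,d\alpha\wedge d\beta$. For every function $F$,
\begin{equation}\label{eq:xi}
\xi_F=J^{-1}\big((\partial_\alpha F)\,\partial_\beta-(\partial_\beta F)\,\partial_\alpha\big).
\end{equation}
For $W\in V$, the restriction of $\omega_W$ to $A$ equals $JW\,d\beta/\beta$ near $z$. The residue theorem on $A$ gives
\begin{equation}\label{eq:EJ}
\sum_{z\in Z}J(z)W(z)=0\qquad\text{for all }W\in V .
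\end{equation}
We shall deform \eqref{eq:EJ} into a relation as in Lemma \ref{lem:abel}(1).

\smallskip
\textbf{First order.} To real parameters $\tau=(r_z,s_z,e_z,c_p)_{z\in Z,\,p\in P}$ we associate $\Psi_0(\tau)\in V^*$, given by
$$\Psi_0(\tau)(W)=\sum_{z\in Z}\big(J\,(s_z\partial_\beta W-r_z\partial_\alpha W)+e_zW\big)(z)+\sum_{p\in P}c_pW(p).$$
Consider the tangent vectors $v_z=s_z\partial_\beta$ to $A$, $w_z=r_z\partial_\alpha$ to $B$, and $v_p=c_p\xi_{\alpha\beta}(p)$. For $W=\beta W'+\alpha W''$, formula \eqref{eq:xi} gives
\begin{equation}\label{eq:split}
\Psi_0(\tau)(W)=\sum_{z\in Z}\omega_{W'}(v_z)+\sum_{p\in P_A}\omega_{W'}(v_p)+\sum_{z\in Z}\omega_{W''}(w_z)+\sum_{p\in P_B}\omega_{W''}(v_p),
\end{equation}
where $\omega_{W'}$ is a form on $A$ and $\omega_{W''}$ is a form on $B$.

The linear map $\Psi_0$ is onto $V^*$. Indeed, suppose that $W$ is killed by its image. Varying the $e_z$ shows that $W$ vanishes on $Z$, so (a) applies. By \eqref{eq:split}, $W'$ vanishes on $Z\cup P_A$ and $W''$ on $Z\cup P_B$. These sets are spanning, so $W=0$.

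By Lemma \ref{lem:abel}(2), we can choose all the vectors $v_z,w_z,v_p$ positive and such that \eqref{eq:split} vanishes identically. By (a), $\Psi_0(\tau)$ is then a combination of the evaluations at $Z$, and we cancel it by the choice of the $e_z$. This gives a zero $\tau_0$ of $\Psi_0$ whose vectors are all positive.

\smallskip
\textbf{Deformation.} For $(\eps,\tau)$ near $(0,\tau_0)$, let $\tilde z$ be the point near $z$ with coordinates $(\alpha,\beta)=(-\eps r_z,\eps s_z)$. By (b), there is a unique $G\in U$ with $G(\tilde z)=r_zs_z$ for all $z$. Put
$$F=\alpha\beta+\eps^2G .$$
The curve $C=\{F=0\}$ contains every $\tilde z$. For $p\in P$, let $\tilde p$ be the intersection of $\R C$ with a fixed small analytic transversal at $p$. All these data are analytic in $(\eps,\tau)$. Define
$$\Psi_\eps(\tau)(W)=\sum_{z\in Z}\Big(\frac{J(z)}\eps+e_z\Big)W(\tilde z)+\sum_{p\in P}c_pW(\tilde p).$$
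By \eqref{eq:EJ}, this extends analytically to $\eps=0$, with value $\Psi_0(\tau)$. Since $\Psi_0$ is onto, the implicit function theorem gives $\tau(\eps)\to\tau_0$ with $\Psi_\eps(\tau(\eps))=0$.

Take $\tau=\tau(\eps)$ with $\eps>0$ small. As $G(z)$ tends to a positive limit, $C$ is non-singular, and near $z$ its real branches lie in the quadrants $\alpha\beta<0$. The vectors $\partial_\beta$ and $\partial_\alpha$ are positive on $A$ and $B$ respectively. So $C$ is an oriented smoothing, and near $z$ both coordinates increase along it. By \eqref{eq:xi}, as $\eps\to0$,
$$\Big(\frac{J(z)}\eps+e_z\Big)\xi_F(\tilde z)\longrightarrow v_z+w_z,\qquad c_p\,\xi_F(\tilde p)\longrightarrow v_p .$$
Hence the vectors on the left are positive tangent vectors of $\R C$. The equation $\Psi_\eps(\tau)=0$ says that they satisfy the hypothesis of Lemma \ref{lem:abel}(1).
\end{proof}

\begin{defn}\label{def:good}
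Let $A,B\subset X$ be separating curves which meet transversally in a set $Z$ of real points. A component of $\R A$ or $\R B$ is \textit{free} if it misses $Z$. We call $(A,B)$ a \textit{good pair} if the following hold.
\begin{enumerate}
\item For each $z\in Z$, the next point of $Z$ along $\R A$ is also the next point of $Z$ along $\R B$.
\item On each of $A$ and $B$, the set $Z$ together with one suitable point of each free component is spanning.
\end{enumerate}
\end{defn}

By Lemma \ref{lem:abel}(3), condition (2) is automatic for maximal curves.

\begin{cor}\label{cor:good}
Let $(A,B)$ be a good pair with $r$ free components in all, and put $l=A.B+r$. Then $|A+B|$ contains a non-singular real curve with $l$ real components and a separating morphism of degree $l$.
\end{cor}

\begin{proof}
Reverse the orientation of $B$, which does not affect (2), and apply Proposition \ref{prop:glue}. The morphism has degree $l$. By (1), each of the $|Z|$ arcs into which $Z$ cuts $\R A$ closes up with one arc of $\R B$ to form a component of the smoothing. The remaining components come from the free ones.
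\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}\label{sec:construction}
Write $g_j=\frac{(j-1)(j-2)}2$, and use affine coordinates $(x,y)$. We construct two families of good pairs. The first combines Harnack's construction \cite{Har} with the doubling of a curve, which goes back to Wiman \cite{Wim}. The point is to control exactly how many components are free.

\begin{prop}\label{prop:harnack}
Let $k\ge2$ and $0\le\gamma\le g_k$, and let $k'\in\{k,k+1\}$. There is a good pair of maximal plane curves of degrees $k$ and $k'$ with $g_k+g_{k'}-2\gamma$ free components.
\end{prop}

\begin{proof}
\textbf{Harnack's curves.} Let $L=\{y=0\}$. Take disjoint compact intervals $I_1,\dots,I_k\subset\R$, and polynomials $T_j(x)$ of degree $j$ with $j$ simple roots in the interior of $I_j$. Put
$$\alpha_0=1,\qquad \alpha_j=y\,\alpha_{j-1}+\eps_jT_j,\qquad A_j=\{\alpha_j=0\},$$
where the non-zero numbers $\eps_j$ are chosen small one after the other. Over $I_j$, the curve $A_j$ has an arc $\Gamma_j$ close to $L$. This arc is a graph, $\partial_y\alpha_j\neq0$ on it, and it crosses $L$ at the roots of $T_j$. We call its component \textit{principal}.

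The arc $\Gamma_j$ and the line $L$ bound $j-1$ lenses, and $y\alpha_j$ has the same sign in all of them. Direct $L$ against $\Gamma_j$. Let $T$ be any form of degree $j+1$ which has the same non-zero sign at all points of $A_j\cap L$. For small $\eps$ of the appropriate sign, $y\alpha_j+\eps T=0$ is then an oriented smoothing of $A_j\cup L$. In it, each lens becomes an oval. In the principal component, the part of $\Gamma_j$ between the extreme crossings is replaced by the outer segment of $\R L$. The other components persist. We choose the signs of the $\eps_j$ in this way, so every $A_j$ is maximal.

\smallskip
\textbf{An auxiliary curve.} We now find a form $G$ of degree $k$ with $k^2$ simple real zeros on $A_k$, none on $\Gamma_k$, lying on the principal component and on exactly $\gamma$ others. Since $g_s-g_{s-1}=s-2$, we can write
$$\gamma=u+g_k-g_s,\qquad 2\le s\le k,\quad 0\le u\le s-2 .$$
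Let $T_{s-1}$ have the roots $\frac12,\frac32,\dots,u+\frac12$, and its other roots in $(u+\frac12,u+1)$. Take $I_{s-1}\subset(0,u+1)$, and take the other $I_j$ disjoint from $[0,k]$.

By induction on $j$, each line $x=i$, for $i=0,\dots,s$, meets $A_j$ in $j$ distinct real points. For $1\le i\le u$, this line crosses exactly one lens during the construction, namely the $i$-th lens of $\Gamma_{s-1}$. The other lines cross none. So $G_s=(x-1)\cdots(x-s)$ has $s^2$ simple real zeros on $A_s$. They avoid $\Gamma_s$, and they lie on the principal component and on exactly $u$ others.

For $s\le j<k$, and before choosing $\eps_{j+1}$, put
$$G_{j+1}=(\alpha_j+\eta G_j)(y-\eta'),$$
with $\eta$ and $\eta'>0$ small. Since $G_j\ne0$ on $\Gamma_j$, we can choose the sign of $\eta$ so that the first factor vanishes on a graph slightly above $\Gamma_j$. On $A_j\cup L$, the first factor vanishes at the $j^2$ zeros of $G_j|_{A_j}$ and at $j$ points of $L$ near the crossings. The latter include two points on each lens below $L$. The second factor vanishes at the point at infinity of $L$ and at $j$ points of $\Gamma_j$ near the crossings. The latter include two points on each lens above $L$.

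These $(j+1)^2$ zeros are real and simple, and none is a node. So they persist on $A_{j+1}$. There they avoid $\Gamma_{j+1}$, and they occupy exactly the components occupied before and the $j-1=g_{j+1}-g_j$ new ovals. Thus $G=G_k$ is as required.

\smallskip
\textbf{The pairs.} Put $A=A_k$. For $k'=k$, take $B=\{\alpha_k+\eps G=0\}$ with $\eps$ small. For $k'=k+1$, take the oriented smoothing
$$B=\{y\alpha_k+\eps(x-c)G=0\},$$
where $c$ is general and close to $0$. The line $x=c$ meets $A$ in $k$ real points of the principal component, outside $\Gamma_k$. In particular $(x-c)G$ has constant sign on $\Gamma_k$.

In both cases $B$ is maximal and meets $A$ transversally in $kk'$ real points. These lie on $\gamma+1$ components of each curve. They avoid $\Gamma_k$, so the description of the smoothing shows that condition (1) of Definition \ref{def:good} holds. The number of free components is $(g_k-\gamma)+(g_{k'}-\gamma)$.
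\end{proof}

In odd degree these pairs miss the values of $l$ closest to $d^2/4$. For those we use curves which need not be maximal, and we verify the spanning condition on an arrangement of lines.

\begin{prop}\label{prop:lines}
Let $2\le q\le k$ and $q\equiv k\pmod2$. There is a good pair of plane curves of degrees $k$ and $k+1$ with $q-1$ free components.
\end{prop}

\begin{proof}
\textbf{The arrangement.} Put $y_m=(-\frac12)^m$ and fix a small $t>0$. Let $L_0=\{y=0\}$ and
$$L_i=\Big\{x=\sum_{m=1}^{i-1}t^m\Big(1-\frac y{y_m}\Big)\Big\},\qquad 1\le i\le k .$$
We identify the points $a_i=L_0\cap L_i$ with their abscissae; then $a_1<\dots<a_k$. For $1\le i<j$, the point $n_{ij}=L_i\cap L_j$ has ordinate
$$y_i\cdot\frac{1+t+\dots+t^{j-i-1}}{1+(-2t)+\dots+(-2t)^{j-i-1}} .$$
In particular, no three of the lines are concurrent. Write $b_i=n_{i,i+1}$. In the parameter $y/y_i$ on $L_i$, the points $b_{i-1},a_i,b_i$ are at $-2,0,1$. The nodes $n_{ij}$ with $j\ge i+2$ are at $1+3t+O(t^2)$, and all other nodes of $L_i$ are outside $[-3,3]$.

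Direct $L_0$ by decreasing $x$. Direct $L_i$ by increasing $y/y_i$ if $1\le i\le q$, and by decreasing $y/y_i$ if $i>q$. Let $\Gamma$ be the union of the directed polygonal paths
$$a_1b_1a_2b_2\cdots b_{q-1}a_q\qquad\text{and}\qquad a_{i+1}b_ia_i\quad(i\in I),$$
where $I=\{q+1,q+3,\dots,k-1\}$. Call $n_{ij}$ \textit{special} if it is one of the $b_i$ in this list, and \textit{ordinary} otherwise. The set $\Gamma$ contains all the $a_i$ and no ordinary node.

Let $\lambda_i$ be an affine equation of $L_i$ which is positive on its left. An oriented smoothing of the node $L_i\cap L_j$ lies in the quadrants $\lambda_i\lambda_j>0$.

\smallskip
\textbf{An auxiliary curve.} On each $L_i$, $i\ge1$, choose a segment disjoint from $\Gamma$ whose ends are not nodes, and whose nodes are exactly the ordinary $n_{ij}$ with $j>i$. Let $R_i(y)$ be a quadratic polynomial which vanishes at its ends and is positive inside. Then $R_i(a_i)<0$. Moreover $R_iR_j<0$ at $n_{ij}$ if this node is ordinary, and $R_iR_j>0$ there if it is special. With indices running from $1$ to $k$, put
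$$G=\sum_iR_i\prod_{m\ne i}\lambda_m-\eta\sum_{i<j}\sigma_{ij}\prod_{m\ne i,j}\lambda_m,\qquad \sigma_{ij}=\pm1 .$$
For small $\eta>0$, the form $G$ of degree $k+1$ has $k+1$ simple real zeros on $L_i$. Two are near the roots of $R_i$, and one is near each intersection with another line $L_j$, $j\ge1$.

Near $n_{ij}$, the zero on $L_i$ has $\lambda_j\approx\eta\sigma_{ij}/R_i$, and the zero on $L_j$ has $\lambda_i\approx\eta\sigma_{ij}/R_j$. One of the functions $\lambda_j|_{L_i}$ and $\lambda_i|_{L_j}$ is increasing, and the other is decreasing. So at an ordinary node the two zeros both precede the node or both follow it. At a special node one precedes it and one follows it. There we choose $\sigma_{ij}$ so that neither lies on $\Gamma$. We obtain a set $Z_0$ of $k(k+1)$ non-singular points of $L_1\cup\dots\cup L_k$, disjoint from $\Gamma$.

Let $p_1$ be the midpoint of $[a_1,a_2]\subset L_0$. For $2\le i<q$, let $p_i$ be the point of the segment $[b_i,a_{i+1}]$ at distance $\eta$ from $b_i$.

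\smallskip
\textbf{Spanning.} We claim that, for small $\eta$, the set $Z_0$ is spanning on $L_1\cup\dots\cup L_k$, and $Z_0\cup\{p_1,\dots,p_{q-1}\}$ is spanning on $L_0\cup\dots\cup L_k$.

Suppose that one of these assertions fails along a sequence $\eta\to0$. Normalise the offending sections and pass to a limit $W\ne0$. Non-negativity at points which follow a node on some branch, and which tend to it, forces the residue of $\omega_W$ on that branch to be $\ge0$. For points which precede the node, it forces the residue to be $\le0$. The two residues at a node are opposite. Hence they vanish at every ordinary node.

In the first case, only the $b_i$ can still be poles. The residue theorem on $L_1,L_2,\dots$ removes them one after the other. So $\omega_W$ is holomorphic on every line, and $W=0$, a contradiction.

In the second case, let $\rho_i$ be the residue at a special node $b_i$ on the line along which $\Gamma$ arrives. The zero of $G$ on that line follows $b_i$, so $\rho_i\ge0$. For $2\le i<q$, the point $p_i$ follows $b_i$ on the other line, so $\rho_i=0$. The residue theorem on $L_1,\dots,L_k$ now determines the residues at the $a_i$, and gives
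$$\omega_W|_{L_0}=\rho_1\Big(\frac1{x-a_1}-\frac1{x-a_2}\Big)dx+\sum_{i\in I}\rho_i\Big(\frac1{x-a_{i+1}}-\frac1{x-a_i}\Big)dx .$$
Every bracket is positive at $p_1$. But $\omega_W\ge0$ at $p_1$, and $L_0$ is directed by decreasing $x$. So all the $\rho_i$ vanish, and again $W=0$. This proves the claim.

\smallskip
\textbf{The pair.} Fix such an $\eta$. Let $A=\{\alpha=0\}$ be an oriented smoothing of $L_1\cup\dots\cup L_k$, for instance
$$\alpha=\prod_{m}\lambda_m-\delta\sum_{i<j}\prod_{m\ne i,j}\lambda_m ,$$
and let $B=\{\lambda_0\alpha+\eps G=0\}$, where $0<\eps\ll\delta\ll\eta$. Since $R_i(a_i)<0$, the curve $B$ is an oriented smoothing of $A\cup L_0$. The curves $A$ and $B$ meet transversally in the set $Z=A\cap\{G=0\}$, which is real and close to $Z_0$.

Let us follow the smoothing at the points $a_i$. An arc which reaches $a_{i+1}$ along $L_{i+1}$, with $i\in I$, runs along $L_0$ to $a_i$ and leaves along $L_i$. The arc which reaches $a_1$ along $L_1$ runs along $L_0$ through infinity, makes the detours $a_{i+1}b_ia_i$ for $i\in I$, and leaves at $a_q$ along $L_q$. Thus $\R B$ joins the ends of each path of $\Gamma$ just as $\R A$ does, without meeting $Z$ on the way. This is condition (1) of Definition \ref{def:good}.

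The rest of $\Gamma\cup\R L_0$ forms the $q-1$ triangles $a_ib_ia_{i+1}$, $i<q$. They become free components of $\R B$, and we move each $p_i$ slightly onto the corresponding one. Spanning is an open condition. So $Z$ is spanning on $A$, and $Z\cup\{p_1,\dots,p_{q-1}\}$ is spanning on $B$. By Lemma \ref{lem:abel}(2) there are no other free components, and condition (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Suppose that the curve exists. It is separating, so $l\le g+1$ and $l\equiv g+1\pmod2$. If $4l<d^2$, Proposition \ref{prop:pencil} gives an integer $k$ with $1\le k<d/2$ and
$$2k(d-k)\le 2l\le kd+1 .$$
Then $k(d-2k)\le1$. Hence $k=1$, $d=3$ and $l=2$.

Conversely, for $d\le3$ the pairs in the statement are realised by maximal curves. For $d\ge4$ we apply Corollary \ref{cor:good}.

Let $d=2k$. Proposition \ref{prop:harnack} with $k'=k$ gives $l=k^2+2(g_k-\gamma)$ for $0\le\gamma\le g_k$. These are all the values of the right parity from $k^2$ to $k^2+2g_k=g+1$.

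Let $d=2k+1$. Proposition \ref{prop:harnack} with $k'=k+1$ gives
$$l=k^2+k+g_k+g_{k+1}-2\gamma=g+1-2\gamma .$$
These are all the values of the right parity from $k^2+2k-1$ to $g+1$. Proposition \ref{prop:lines} gives $l=k^2+k+q-1$. These are all the values of the right parity between $k^2+k+1=\lceil d^2/4\rceil$ and $k^2+2k-1$.
\end{proof}

\subsection{Examples and applications}\label{sec:examples}
We begin with the sharpness of Theorem \ref{thm:main}.

\begin{exa}\label{exa:nests}
Let $D$ be a very ample real divisor on a real surface. Suppose that two real sections $u,v$ of $\cO(D)$ meet transversally in $\delta=D^2$ real points. Let $w$ be a real section which is non-zero at these points, and let $m\ge1$. For small $\eps$, consider the curve
$$(u^2+v^2-\eps uw)\prod_{j=2}^m(u^2+v^2-j^2\eps^2w^2)=0 .$$
Near each of the $\delta$ points, in the coordinates $(u/w,v/w)$, its real part is a nest of $m$ circles. The innermost circle passes through the origin.

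By Bertini's theorem, a general nearby real curve $C\in|2mD|$ through the $\delta$ points is non-singular. The function $f=u/v$ has degree $(2m-1)\delta$ on $C$. It has degree $1$ on each innermost circle and degree $2$ on each of the others. So $f$ is separating, and $\R C$ has no further components. Here $l=l_0=m\delta$ and $C^2=4m^2\delta$, so \eqref{eq:bound} is an equality. For $m=1$ we get $\deg f=l=C^2/4$.
\end{exa}

\begin{exa}\label{exa:weighted}
Let $m$ be odd. Let $u,v,z,w$ be coordinates on the weighted projective space $\mathbb P(1,1,m,m+1)$, and put $\rho=u^2+v^2$. Let $X$ be a general real hypersurface of degree $m(m+1)$ close to
$$z^{m+1}=\prod_{j=1}^m\big(w-j\rho^{(m+1)/2}\big).$$
It misses the singular points of the ambient space, it is non-singular, and $\cO_X(1)^2=1$. So $u$ and $v$ vanish transversally at a single real point $o$, where $zw\neq0$.

Let $C$ be a general real curve through $o$ close to $z\rho+\eps uw=0$, with $\eps$ small. It is non-singular by Bertini's theorem. It has $m$ real components near the curve $z=0$, and a small oval through $o$. The function $u/v$ has degree $m+1$ on $C$, and degree $1$ on each of these components. So it is separating of degree $l=m+1$, while $C^2=(l+1)^2$. Then \eqref{eq:lowest} forces $l_0=1$, and it is an equality.

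Now let $e\ge1$. Take a very ample real line bundle with a real section $\sigma$ which has no real zeros. In its total space, with tautological section $\zeta$, take a general small perturbation of $\prod_{j=1}^e(\zeta-j\sigma)=0$. This is a cover of $X$ of degree $e$ whose real part consists of $e$ copies of $\R X$. Pulling back multiplies $l$, $l_0$, $C^2$ and $\deg f$ by $e$. The same can be done for a plane conic, where $l=l_0=1$. Thus \eqref{eq:lowest} is attained whenever $l/l_0$ is $1$ or an even integer.
\end{exa}

\begin{exa}\label{exa:hyperboloid}
On $\CP^1\times\CP^1$ with the product real structure, let $C$ be a small non-singular perturbation, of bidegree $(4,4)$, of
$$(1+x^2)^2(y^2-1)(y^2-4)=0 .$$
Then $l=4$ and $l_0=0$. The function $x$ is a separating morphism of degree $4$, although $4l<C^2=32$. So the last assertion of Theorem \ref{thm:main} fails without a condition on ovals.

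Here $C+K_X\sim2D_0$ with $D_0^2=2$ and $D_0.K_X=-4$. The hypotheses of \cite[Theorem 1.13]{Man24} hold, since its condition (6) reads $0<2<3$. The proof given there bounds by $D_0^2$ the number of common points of two curves of class $D_0$. In this example the two curves share a line.
\end{exa}

Finally, let $Q$ be the quadric ellipsoid, with affine equation $x^2+y^2+z^2=1$. The following result replaces the ranges of \cite[Corollary 2.5]{Man24} by the exact threshold.

\begin{cor}
Let $d\ge1$. If a real curve of bidegree $(d,d)$ on $Q$ has $l$ real components and a separating morphism of degree $l$, then $l\ge\lceil d^2/2\rceil$. Equality is attained for every $d$.
\end{cor}

\begin{proof}
All components are ovals and $C^2=2d^2$, so the bound follows from Theorem \ref{thm:main}. For $d=1$ it is attained by a circle. For $d=2k$, use Example \ref{exa:nests} with $m=1$. There we take $u=\prod_{i=1}^k(x-c_i)$ and $v=\prod_{i=1}^k(y-c_i)$, with the $c_i$ small and distinct.

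Let $d=2k+1\ge3$, and choose $-1<c_1<\dots<c_k<c_0<1$. Let $A=\{\alpha=0\}$ be a general small perturbation of $\prod_{i=1}^k(z-c_i)=0$. Let $G(x,y)$ be the product of equations of distinct great circles $M_0,\dots,M_k$ through the poles $(0,0,\pm1)$. Put $B=\{(z-c_0)\alpha+\eps G=0\}$ with $\eps$ small.

Both curves are non-singular, and $y/x$ is a separating morphism on both. So we may direct all their ovals eastwards. They meet transversally in the set $Z=A\cap\{G=0\}$ of $2k(k+1)$ real points, and condition (1) of Definition \ref{def:good} holds. The only free component is the top oval of $B$. Choose a point $p$ of it on $M_0$.

In Notation \ref{not:forms}, take for $\Theta$ the area form of the sphere. An element $W\in V_B$ is then a polynomial of degree at most $k-1$. On each $M_j$ it has at most $2k-2$ zeros, unless it vanishes identically there. Suppose that $\omega_W\ge0$ on $Z\cup\{p\}$. Then the signs of $W$ alternate weakly at the points of this set along each half of $M_j$, from pole to pole.

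On $M_0$ this gives at least $k+(k-1)$ zeros, counted with multiplicity. So $W$ vanishes on $M_0$, and in particular at the poles. On every other $M_j$ it then has at least $2(k-1)+2$ zeros, so it vanishes there too. Hence $W=0$.

Likewise, an element of $V_A$ has degree at most $k-2$. If its form is non-negative on $Z$, it has at least $2k-2$ zeros on each $M_j$, so it is zero. Thus $(A,B)$ is a good pair, and Corollary \ref{cor:good} gives $l=2k(k+1)+1=\lceil d^2/2\rceil$.
\end{proof}

\end{document}
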